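\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\haf}{\operatorname{haf}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\CP}{\operatorname{CP}}

\title{On the anticoncentration of the hafnian and other sums over perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a polynomial whose variables are indexed by the edges of a graph and whose monomials are matchings. We study the largest atom of $F(\xi)$, where the $\xi_e$ are independent real random variables.
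\begin{enumerate}
\item We bound this atom by the probability that a simple percolation process destroys every perfect matching appearing in $F$. The bound is independent of the values of the nonzero coefficients, and it holds on every graph and hypergraph.
\item We deduce that the hafnian of a symmetric random matrix of even order $n$, whose entries have no atom heavier than $1-\epsilon$, takes each value with probability at most $Cne^{-c\epsilon n}$. The same is true if the terms of the hafnian are given arbitrary nonzero weights. In particular, for $C\log n/n\le p\le 1/2$, the likeliest value of the number of perfect matchings of $G(n,p)$ has probability $e^{-\Theta(pn)}$.
\end{enumerate}
The second result settles the hafnian case of the problem, raised by Hunter, Kwan, and Sauermann, of carrying the exponential anticoncentration of the permanent over to symmetric matrices.
\end{abstract}

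\maketitle

\section{Introduction}\label{sec:intro}

For $n$ even, the \emph{hafnian} of a symmetric $n\times n$ matrix $A=(a_{ij})$ is
\[
\haf(A)=\sum_{M}\prod_{\{i,j\}\in M}a_{ij},
\]
where $M$ runs over the perfect matchings of the complete graph $K_n$. The hafnian of an adjacency matrix counts the perfect matchings of the graph. Attaching suitable signs to the terms produces the Pfaffian, whose square is the determinant of a skew-symmetric matrix. The same two constructions on the complete bipartite graph produce the permanent and the determinant.

A basic question about each of these polynomials is how likely it is to take a prescribed value at a random matrix. For a real random variable $X$, we write
\[
Q(X)=\sup_{z\in\RR}\PP[X=z].
\]
A nonconstant polynomial in independent continuous random variables has no atoms, so the question is one about discrete entries.

\subsection{Matrices with independent entries}
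Let $B_n$ be a uniformly random $n\times n$ sign matrix. Koml\'os \cite{Kom} showed that $B_n$ is singular with probability $o(1)$, and Kahn, Koml\'os, and Szemer\'edi \cite{KKS} proved the first exponential bound. Their method, which builds on work of Hal\'asz \cite{Hal}, compares a random row with a sparser one. It was refined by Tao and Vu \cite{TV06} and by Bourgain, Vu, and Wood \cite{BVW}. Tikhomirov \cite{Tik} later found the correct exponential rate, and Hu, Song, and Wu \cite{HSW} recently obtained the asymptotic $(2+o(1))n^22^{-n}$.

These proofs interpret the vanishing of the determinant as a linear dependence, and the permanent has no such interpretation. For many years, the best estimate for it was the bound $\PP[\per(B_n)=0]\le n^{-c}$ of Tao and Vu \cite{TV09}. Hunter, Kwan, and Sauermann \cite{HKS} then proved that if an $n\times n$ matrix $A$ has independent entries with $Q(a_{ij})\le 1-\epsilon$, then
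\begin{equation}\label{eq:HKS}
Q(\per(A))\le e^{-c_\epsilon n}
\end{equation}
for some $c_\epsilon>0$. Their argument, which also covers the determinant, feeds an inequality of Kesten \cite{Kes} into a recursion based on expansion by minors.

\subsection{Symmetric matrices}
Symmetry makes the rows dependent, and progress has been slower. For the determinant of a symmetric sign matrix, the first $o(1)$ bound is due to Costello, Tao, and Vu \cite{CTV}, and the first exponential bound to Campos, Jenssen, Michelen, and Sahasrabudhe \cite{CJMS}. For the permanent, Kwan and Sauermann \cite{KS} obtained a bound of the form $n^{-c}$. Extending the ideas behind \eqref{eq:HKS} to symmetric matrices is proposed as an open direction in \cite[Section~1.4]{HKS}.

The hafnian has been studied mainly for Gaussian entries, because of its role in Gaussian boson sampling. Small ball estimates in that setting were recently proved by Zhao \cite{Zhao} and Pant \cite{Pant}; see Koehler and Leung \cite{KL} for Gaussian permanents. On the discrete side, Janson \cite{Jan} determined the limiting distribution of the number of perfect matchings of a sufficiently dense random graph. This implies that the atoms tend to zero, but says nothing at exponentially small scales. We are not aware of an earlier exponential bound for the hafnian of a discrete random matrix.

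\subsection{General polynomials}
One would like to derive such bounds from the shape of the monomials alone. The polynomial Littlewood--Offord theorems (see Meka, Nguyen, and Vu \cite{MNV} and Grebennikov \cite{Gre}) are of this kind, but they apply to linear forms as well, and so they cannot give more than polynomial decay. Even high degree and linearity in every row do not suffice.

\begin{example}\label{ex:product}
Let $n$ be even and let $F(x)=\prod_{i=1}^n\sum_{j=1}^n x_{ij}$. This polynomial is linear in each row and contains every monomial of the permanent. At a random sign matrix, its $n$ factors are independent and each vanishes with probability $\Theta(n^{-1/2})$. Hence $\PP[F=0]\to 1$.
\end{example}

\subsection{Our results}
We show that the obstruction in Example~\ref{ex:product} disappears once all the monomials are matchings, and that the coefficients then play no role.

\begin{definition}\label{def:sum}
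Let $H=(V,E)$ be a finite hypergraph with $V\neq\emptyset$, whose edges are nonempty and may be repeated. A \emph{matching} is a set of pairwise disjoint edges, and it is \emph{perfect} if it covers $V$. A \emph{matching sum} on $H$ is a polynomial
\[
F(x)=\sum_{M}w_M\prod_{e\in M}x_e,\qquad w_M\in\RR,
\]
where $M$ runs over all matchings of $H$, including the empty one. We denote by $\mathcal{P}(F)$ the set of perfect matchings $M$ with $w_M\ne 0$.
\end{definition}

\begin{theorem}\label{thm:dense}
For every $\alpha>0$, there are $C,c>0$ with the following property. Let $n$ be even, let $\epsilon\in(0,1]$, and let $G$ be a graph on $[n]$ with minimum degree at least $(1/2+\alpha)n$. Let $F$ be a matching sum on $K_n$ such that $\mathcal{P}(F)$ contains every perfect matching of $G$. If $(\xi_e)_{e\in E(K_n)}$ are independent real random variables with $Q(\xi_e)\le 1-\epsilon$ for all $e\in E(G)$, then
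\[
Q(F(\xi))\le Cne^{-c\epsilon n}.
\]
In particular, if $A$ is a symmetric $n\times n$ matrix whose entries above the diagonal are independent and satisfy $Q(a_{ij})\le 1-\epsilon$, then $Q(\haf(A))\le Cne^{-c\epsilon n}$ with absolute constants $C,c>0$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item The exponent has the right order in both $n$ and $\epsilon\le 1/2$. Indeed, for $p\le 1/2$, a given vertex of $G(n,p)$ is isolated with probability at least $e^{-2pn}$. Thus, for $C'\log n/n\le p\le 1/2$ with $C'$ a large constant, the largest atom of the number of perfect matchings is $e^{-\Theta(pn)}$. The range of $p$ is also optimal up to the value of $C'$, since for $p\le \log n/(2n)$ this number is zero with high probability.
\item Taking $F$ to be the Pfaffian gives the same bound for the singularity probability of a skew-symmetric matrix of even order. Since imperfect matchings may appear with any coefficients, the theorem also applies to the total number of matchings of $G(n,p)$.
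\item The variables need not be identically distributed or have any moments, and those outside $G$ may be deterministic. Adding a fixed matrix to $A$ does not affect the hypotheses.
\item For the hafnian alone and for fixed $\epsilon$, the first step of our argument, run on one side of a bipartition, reduces the problem to \eqref{eq:HKS}. We do not use \eqref{eq:HKS}. The rest of the argument is what allows arbitrary coefficients and gives the dependence on $\epsilon$.
\item The permanent of a symmetric matrix is quadratic in the variables at each vertex, so it is not a matching sum. We do not obtain an exponential bound for it, and that case of the problem in \cite{HKS} is not resolved here.
\end{enumerate}
\end{remark}

Theorem~\ref{thm:dense} is a consequence of the following comparison, which turns the anticoncentration of any matching sum into a question about the existence of a matching.

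\begin{theorem}\label{thm:percolation}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let $F$ be a matching sum on a hypergraph $H=(V,E)$, let $(\xi_e)_{e\in E}$ be independent real random variables, and let $\gamma\in(0,1)$. Colour each vertex red with probability $\gamma$, and declare each edge $e$ open with probability
\[
(c_0\gamma^2)^{|e|}\,(1-Q(\xi_e)),
\]
all independently. Say that an edge \emph{survives} if it is open and at least one of its vertices is not red. Then
\[
Q(F(\xi))\le \PP[\text{no member of }\mathcal{P}(F)\text{ consists of surviving edges}].
\]
\end{theorem}

\begin{remark}
Both ingredients of the percolation process are needed. If the $\xi_e$ are Bernoulli variables and only perfect matchings appear in $F$, then $F(\xi)$ vanishes whenever the edges with $\xi_e=1$ contain no member of $\mathcal{P}(F)$. As for the red vertices, a sum of $m$ random signs is a matching sum on one vertex with $m$ loops. Its largest atom is of order $m^{-1/2}$, and Theorem~\ref{thm:percolation} gives $\gamma+e^{-c_0\gamma^2m/2}$, which for the best $\gamma$ is of order $\sqrt{\log m/m}$.
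\end{remark}

We give two more applications, in which the underlying graph is bipartite. Let $D(n,p)$ be the random digraph on $[n]$ containing each of the $n(n-1)$ possible arcs independently with probability $p$.

\begin{corollary}\label{cor:bipartite}
There are absolute constants $C,c>0$ for which the following statements hold.
\begin{enumerate}
\item Let $1\le W\le n$ be integers, and let $A$ be an $n\times n$ matrix with independent real entries such that $Q(a_{ij})\le 1-\epsilon$ whenever $|i-j|<W$. Then, for all nonzero real numbers $(w_\pi)_{\pi\in S_n}$,
\[
Q\bigg(\sum_{\pi\in S_n}w_\pi\prod_{i=1}^n a_{i\pi(i)}\bigg)\le Cne^{-c\epsilon W}.
\]
\item For $0<p\le 1/2$, the number of directed Hamilton cycles of $D(n,p)$ takes each value with probability at most $Cne^{-cpn}$.
\end{enumerate}
\end{corollary}

With $W=n$, the first statement contains the exponential bounds of \cite{KKS} and \cite{HKS}, apart from the values of the constants. It also shows that a band matrix with random signs in the band is invertible with high probability once $W$ is a large multiple of $\log n$. Invertibility of certain discrete band matrices of polynomial bandwidth was proved by Han \cite{Han}.

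\section{Proof of Theorem \ref{thm:percolation}}\label{sec:percolation}

We change the distributions of the variables one vertex at a time, in such a way that the probability of vanishing never decreases on average. Replacing random variables by sparser ones is the method of \cite{Hal,KKS,TV06,BVW}, and the use of Kesten's inequality to measure the gain is taken from \cite{HKS}. The new point is what we do with the gain. Rather than collecting a small factor at each vertex, we spend it on making the variables at that vertex \emph{continuous} with probability $1-\gamma$ (Lemma~\ref{lem:exchange}). The resulting inequality holds for every linear form, including the zero form, so there are no degenerate cases to estimate. At the end, a single perfect matching of continuous variables prevents the polynomial from vanishing, as in Tutte's criterion \cite{Tut}.

It is convenient to work with compound Poisson laws, which are classical majorants in the theory of concentration functions (see, e.g., \cite{Pet}).

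\begin{definition}[Compound Poisson laws]
A \emph{jump measure} is a finite symmetric Borel measure $\nu$ on $\RR\setminus\{0\}$, and $|\nu|$ denotes its total mass. We write $\CP(\nu)$ for the law of $J_1+\dots+J_N$, where $N$ is Poisson with mean $|\nu|$, the jumps $J_i$ have law $\nu/|\nu|$, and all these variables are independent. If $\nu=0$, this is the point mass at zero.
\end{definition}

The characteristic function of $\CP(\nu)$ is
\begin{equation}\label{eq:char}
t\longmapsto\exp\bigg(-\int(1-\cos tx)\,d\nu(x)\bigg),
\end{equation}
which is positive. By \eqref{eq:char}, adding independent compound Poisson variables adds their jump measures. We write $\varphi_X$ for the characteristic function of $X$, and $\mathsf{g}$ for the standard Gaussian measure.

\begin{lemma}[Domination of atoms]\label{lem:domination}
If $X$ and $Y$ are real random variables with $|\varphi_X(t)|\le\varphi_Y(t)$ for all $t\in\RR$, then $Q(X)\le\PP[Y=0]$. In particular, $Q(Y)=\PP[Y=0]$ when $Y\sim\CP(\nu)$.
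\end{lemma}

\begin{proof}
Apply the inversion formula
\[
\PP[X=z]=\lim_{T\to\infty}\frac{1}{2T}\int_{-T}^{T}e^{-itz}\varphi_X(t)\,dt
\]
to $X$ at $z$ and to $Y$ at $0$.
\end{proof}

\begin{lemma}[Atom at zero]\label{lem:atom}
If $Z\sim\CP(\nu)$, then $\PP[Z=0]\le(1+|\nu|/2)^{-1/2}$.
\end{lemma}

\begin{proof}
Put $\Lambda=|\nu|$, which we may assume to be positive. Given the number $N$ of jumps and their absolute values, their signs are independent and uniform. By the Erd\H{o}s--Littlewood--Offord theorem \cite{Erd}, the conditional probability that $Z=0$ is at most $2^{-N}\binom{N}{\lfloor N/2\rfloor}\le(N+1)^{-1/2}$. Jensen's inequality now gives
\[
\PP[Z=0]^2\le\EE\,\frac{1}{N+1}=\frac{1-e^{-\Lambda}}{\Lambda}\le\frac{1}{1+\Lambda/2}.
\]
The last inequality is a rearrangement of $\tanh(\Lambda/2)\le\Lambda/2$.
\end{proof}

We use Kesten's inequality in the form recorded in \cite[Theorem~3.2]{HKS}.

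\begin{lemma}[Kesten's inequality, {\cite[Theorem~2]{Kes}}]\label{lem:kesten}
There is an absolute constant $K$ such that if $0<\rho<1$ and $X_1,\dots,X_m$ are independent real random variables with $Q(X_i)\le\rho$ for all $i$, then
\[
Q(X_1+\dots+X_m)\le\frac{K\rho}{\sqrt{(1-\rho)m}}.
\]
\end{lemma}

For the rest of this section, fix $\gamma\in(0,1)$ and set
\begin{equation}\label{eq:parameters}
K_1=\max(13,6K^2),\qquad m=\lceil K_1/\gamma^2\rceil,\qquad \delta=\frac1m,\qquad c_0=\frac{1}{8K_1}.
\end{equation}
Then $4c_0\gamma^2\le\delta\le1/13$. The next lemma is the heart of the proof.

\begin{lemma}[Exchange with Gaussian jumps]\label{lem:exchange}
Let $\mu_1,\dots,\mu_k$ be jump measures. Let $X$, $X'$, and $X''$ be random vectors in $\RR^k$, each with independent coordinates, such that
\[
X_i\sim\CP(\mu_i),\qquad X_i'\sim\CP(\delta\mu_i),\qquad X_i''\sim\CP(\delta|\mu_i|\,\mathsf{g}).
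\]
Then, for every $a\in\RR^k$,
\[
\PP[\langle a,X\rangle=0]\le\gamma\,\PP[\langle a,X'\rangle=0]+(1-\gamma)\,\PP[\langle a,X''\rangle=0].
\]
\end{lemma}

\begin{proof}
Call the three inner products $Z$, $Z'$, and $Z''$. Let $\nu$ be the sum, over all $i$ with $a_i\ne0$, of the image of $\mu_i$ under $x\mapsto a_ix$, and put $\Lambda=|\nu|$. Then $Z\sim\CP(\nu)$ and $Z'\sim\CP(\delta\nu)$. The variable $Z''$ is compound Poisson with an absolutely continuous jump measure of mass $\delta\Lambda$, so up to a null event it vanishes exactly when there is no jump. Consequently,
\begin{equation}\label{eq:nojump}
\PP[Z''=0]=e^{-\delta\Lambda}\le\PP[Z'=0].
\end{equation}

Suppose first that $\delta\Lambda\le1$. By convexity and the bound $\delta\le1/13$,
\[
e^{2\delta\Lambda}\le1+(e^2-1)\delta\Lambda\le1+\Lambda/2.
\]
Lemma~\ref{lem:atom} therefore gives $\PP[Z=0]\le e^{-\delta\Lambda}$, and the claim follows from \eqref{eq:nojump}.

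Suppose now that $\delta\Lambda>1$, and put $\rho=\PP[Z'=0]>0$. By Lemmas~\ref{lem:domination} and~\ref{lem:atom}, we have $Q(Z')=\rho\le\sqrt{2/3}<5/6$. Since $Z$ has the law of a sum of $m$ independent copies of $Z'$, Lemma~\ref{lem:kesten} and \eqref{eq:parameters} give
\[
\PP[Z=0]\le K\rho\sqrt{6/m}\le\gamma\,\PP[Z'=0].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:percolation}]
Write $V=\{v_1,\dots,v_n\}$ and $V_j=\{v_1,\dots,v_j\}$, and let
\[
F^*(x)=\sum_{M\in\mathcal{P}(F)}w_M\prod_{e\in M}x_e.
\]
For each edge $e$, let $\xi_e'$ be an independent copy of $\xi_e$, and let $\nu_e$ be one half of the law of $\xi_e-\xi_e'$, restricted to $\RR\setminus\{0\}$. This is a jump measure with
\begin{equation}\label{eq:mass}
|\nu_e|=\tfrac12\,\PP[\xi_e\ne\xi_e']\ge\tfrac12(1-Q(\xi_e)).
\end{equation}
Let $Y_e\sim\CP(\nu_e)$ be independent of each other and of $\xi$. By \eqref{eq:char} and the inequality $u\le e^{(u^2-1)/2}$,
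\begin{equation}\label{eq:majorant}
|\varphi_{\xi_e}(t)|\le\exp\big(-\tfrac12(1-|\varphi_{\xi_e}(t)|^2)\big)=\varphi_{Y_e}(t).
\end{equation}

\textbf{Step 1: }We first remove the imperfect matchings, by showing that
\begin{equation}\label{eq:homogenize}
Q(F(\xi))\le\PP[F^*(Y)=0].
\end{equation}
The argument is similar to the way lower order terms are discarded in the study of the bias of multilinear forms over finite fields (cf.\ \cite{Lov}).

Fix $z\in\RR$ and put $F_0=F-z$, which is again a matching sum. Let $F_j$ be the sum of those terms of $F_0$ whose matchings cover $V_j$, so that $F_n=F^*$. Let $\xi^{j}$ be obtained from $\xi$ by replacing $\xi_e$ with $Y_e$ for every edge $e$ meeting $V_j$, so that $\xi^0=\xi$ and $\xi^n=Y$.

A matching contains at most one edge through $v_j$. Hence we can write
\[
F_{j-1}=b+\sum_{e\ni v_j}a_ex_e,\qquad F_j=\sum_{e\ni v_j}a_ex_e,
\]
where $b$ and the $a_e$ are polynomials in the variables $x_f$ with $v_j\notin f$. The vectors $\xi^{j-1}$ and $\xi^j$ agree in these coordinates, and we condition on their values. For $e\ni v_j$, the variable $\xi_e^{j-1}$ is either $\xi_e$ or $Y_e$. In both cases, its characteristic function is at most $\varphi_{Y_e}$ in modulus, by \eqref{eq:majorant}. The conditional characteristic function of $F_{j-1}(\xi^{j-1})$ is thus bounded in modulus by $\prod_{e\ni v_j}\varphi_{Y_e}(a_et)$, which is the conditional characteristic function of $F_j(\xi^j)$. Applying Lemma~\ref{lem:domination} and averaging, we obtain
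\[
\PP[F_{j-1}(\xi^{j-1})=0]\le\PP[F_j(\xi^j)=0].
\]
Combining these inequalities for $j=1,\dots,n$ proves \eqref{eq:homogenize}.

\textbf{Step 2: }We pass through the vertices a second time, now using Lemma~\ref{lem:exchange}. For $R\subseteq V$ and $0\le j\le n$, define jump measures
\[
\mu_e^{j,R}=
\begin{cases}
\delta^{|e\cap V_j|}\,\nu_e&\text{if }e\cap V_j\subseteq R,\\
\delta^{|e\cap V_j|}\,|\nu_e|\,\mathsf{g}&\text{otherwise.}
\end{cases}
\]
Let $p_j(R)$ be the probability that $F^*$ vanishes when its variables are independent with laws $\CP(\mu_e^{j,R})$. Thus $p_0(R)=\PP[F^*(Y)=0]$ for every $R$. We claim that for $1\le j\le n$,
\begin{equation}\label{eq:step}
p_{j-1}(R)\le\gamma\,p_j(R\cup\{v_j\})+(1-\gamma)\,p_j(R\setminus\{v_j\}).
\end{equation}
If $v_j\notin e$, then the variable $x_e$ has the same law in all three probabilities. If $v_j\in e$, then
\[
\mu_e^{j,R\cup\{v_j\}}=\delta\mu_e^{j-1,R},\qquad
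\mu_e^{j,R\setminus\{v_j\}}=\delta\,|\mu_e^{j-1,R}|\,\mathsf{g}.
\]
Every perfect matching contains exactly one edge through $v_j$. So once the variables $x_e$ with $v_j\notin e$ are fixed, $F^*$ is a linear form, without constant term, in the remaining ones. Applying Lemma~\ref{lem:exchange} to this form and averaging over the fixed variables gives \eqref{eq:step}.

Now let $R$ be the random set of red vertices. The right-hand side of \eqref{eq:step} is the conditional expectation of $p_j(R)$ given $R\setminus\{v_j\}$. Hence $\EE\,p_{j-1}(R)\le\EE\,p_j(R)$ for each $j$, and by \eqref{eq:homogenize},
\begin{equation}\label{eq:final}
Q(F(\xi))\le\EE\,p_n(R).
\end{equation}

\textbf{Step 3: }It remains to bound the right-hand side of \eqref{eq:final}. The mass of $\mu_e^{n,R}$ is $\delta^{|e|}|\nu_e|$, whatever $R$ is. Let $N_e$ be Poisson variables with these means, independent of each other and of $R$. Given $R$ and the $N_e$, let $X_e$ be a sum of $N_e$ independent jumps, with law $\nu_e/|\nu_e|$ if $e\subseteq R$ and with law $\mathsf{g}$ otherwise, independently for different edges. Then $\EE\,p_n(R)=\PP[F^*(X)=0]$.

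Let $S$ be the set of edges $e$ with $e\not\subseteq R$ and $N_e\ge1$. Condition on $R$, on all the $N_e$, and on $(X_e)_{e\notin S}$. The variables $(X_e)_{e\in S}$ are now independent nondegenerate Gaussians, and $F^*(X)$ is a polynomial in them. Suppose that some $M\in\mathcal{P}(F)$ is contained in $S$. No other perfect matching contains $M$, so the coefficient of $\prod_{e\in M}x_e$ in this polynomial is exactly $w_M\ne0$. The zero set of a nonzero polynomial has Lebesgue measure zero, so $F^*(X)\ne0$ almost surely. We conclude that
\begin{equation}\label{eq:S}
Q(F(\xi))\le\PP[S\text{ contains no member of }\mathcal{P}(F)].
\end{equation}
Finally, \eqref{eq:mass} and the inequality $1-e^{-u}\ge u/2$ for $u\in[0,1]$ give
\[
\PP[N_e\ge1]\ge\tfrac14\,\delta^{|e|}(1-Q(\xi_e))\ge(c_0\gamma^2)^{|e|}(1-Q(\xi_e)),
\]
since $\delta\ge4c_0\gamma^2$ and $|e|\ge1$. We may therefore couple the open edges with the $N_e$ so that every surviving edge lies in $S$. The theorem follows from \eqref{eq:S}.
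\end{proof}

\section{Proofs of Theorem \ref{thm:dense} and Corollary \ref{cor:bipartite}}\label{sec:applications}

In view of Theorem~\ref{thm:percolation}, we only have to find a suitable perfect matching among the surviving edges. We start with a routine consequence of Hall's theorem.

\begin{lemma}[Matchings in random subgraphs]\label{lem:hall}
Let $\beta>0$, and let $B$ be a bipartite graph with two parts of size $k$ and minimum degree at least $(1/2+\beta)k$. Retain each edge independently with probability at least $q$. Then the retained edges contain a perfect matching with probability at least $1-4ke^{-\beta qk/2}$.
\end{lemma}

\begin{proof}
If there is no perfect matching, then Hall's theorem provides nonempty sets $S$ and $T$ in different parts, with $|S|+|T|=k+1$, that are joined by no retained edge. Name them so that $s=|S|\le|T|$. The set $T$ omits $s-1\le k/2$ vertices of its part, so $B$ has at least $\beta ks$ edges between $S$ and $T$. For a given $s$, there are at most $2k^{2s-1}$ such pairs. Writing $u=k^2e^{-\beta qk}$, we see that the failure probability is at most
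\[
\sum_{s\ge1}2k^{2s-1}e^{-\beta qks}=\frac2k\sum_{s\ge1}u^s.
\]
If $u\le1/2$, this is at most $4u/k=4ke^{-\beta qk}$. If $u>1/2$, then $4ke^{-\beta qk/2}=4\sqrt u>1$ and there is nothing to prove.
\end{proof}

\begin{lemma}[Matchings of surviving edges]\label{lem:survive}
Let $0<\beta\le1/4$, and let $B$ be a bipartite graph with two parts of size $k$ and minimum degree at least $(1/2+2\beta)k$. Colour each vertex red with probability $\beta/2$, and open each edge with probability at least $q$, all independently. Then the surviving edges contain a perfect matching with probability at least $1-6ke^{-\beta^2qk/2}$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, each part has at most $\beta k$ red vertices, except with probability $2e^{-\beta^2k/2}$ in total. Fix such a colouring. After deleting the edges with two red ends, the minimum degree is still at least $(1/2+\beta)k$. A remaining edge survives exactly when it is open, so Lemma~\ref{lem:hall} applies. Adding the two failure probabilities gives the result.
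\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
We may assume that $\alpha<1/2$ and, by enlarging $C$, that $n$ is large in terms of $\alpha$. Put $k=n/2$, and split $[n]$ uniformly at random into two parts of size $k$. For each vertex, the number of its $G$-neighbours in the opposite part is hypergeometric with mean at least $(1/2+\alpha)k$. By Hoeffding's inequality, this number is below $(1/2+\alpha/2)k$ with probability at most $e^{-\alpha^2k/2}<1/n$. Hence $G$ has a spanning bipartite subgraph $B$ with parts of size $k$ and minimum degree at least $(1/2+\alpha/2)k$. Every perfect matching of $B$ belongs to $\mathcal{P}(F)$.

Let $\beta=\alpha/4$, and apply Theorem~\ref{thm:percolation} with $\gamma=\beta/2$. Each edge of $B$ is open with probability at least $q=c_0^2\gamma^4\epsilon$. By Lemma~\ref{lem:survive},
\[
Q(F(\xi))\le6ke^{-\beta^2qk/2}=3n\exp(-c_0^2\beta^2\gamma^4\epsilon n/4),
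\]
as required. For the hafnian, take $G=K_n$ and $\alpha=1/4$; the case $n=2$ is absorbed into the constant $C$.
\end{proof}

For Hamilton cycles, we also need the following estimate, which combines two known results.

\begin{lemma}[Hamiltonicity of random digraphs]\label{lem:hamilton}
For all sufficiently large $N$ and all $q\in(0,1)$,
\[
\PP[D(N,q)\text{ has no directed Hamilton cycle}]\le6Ne^{-q(N-1)/2}.
\]
\end{lemma}

\begin{proof}
McDiarmid \cite{McD} proved that $D(N,q)$ is at least as likely to be Hamiltonian as $G(N,q)$. Alon and Krivelevich \cite{AK} proved that, for every sequence $q=q(N)$, the probability that $G(N,q)$ is not Hamiltonian is $1+o(1)$ times the probability that it has a vertex of degree at most one. For large $N$, the probability in question is therefore at most $2N\,\PP[Z\le1]$, where $Z$ is binomial with parameters $N-1$ and $q$. Finally, $\PP[Z\le1]\le e\,\EE e^{-Z}\le3e^{-q(N-1)/2}$.
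\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bipartite}]
In both parts, we regard the pair $(i,j)$ as an edge joining row $i$ to column $j$ in a bipartite graph. Permutations of $[n]$ then correspond to perfect matchings.

For the first statement, split $[n]$ into $\lceil n/W\rceil$ intervals whose lengths are as equal as possible. These lengths lie between $W/3$ and $W$. Apply Theorem~\ref{thm:percolation} with $\gamma=1/8$. For each interval $I$, every edge in $I\times I$ is open with probability at least $q=c_0^2\gamma^4\epsilon$. By Lemma~\ref{lem:survive} with $\beta=1/4$, the surviving edges in $I\times I$ match the rows in $I$ to the columns in $I$, except with probability $6|I|e^{-qW/96}$. If this happens for every $I$, then some permutation survives, and its coefficient is nonzero. A union bound shows that the largest atom is at most $6ne^{-qW/96}$.

For the second statement, we may assume that $n$ is large. The number of directed Hamilton cycles is a matching sum in the indicators of the arcs, with coefficient $1$ on each $n$-cycle and $0$ elsewhere. Apply Theorem~\ref{thm:percolation} with $\gamma=1/100$, so that each arc is open with probability $q=c_0^2\gamma^4p$. We must find a Hamilton cycle of surviving arcs.

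Call $i\in[n]$ \emph{bad} if row $i$ or column $i$ is red, and put $k=\lfloor n/10\rfloor$. By Hoeffding's inequality, at most $k$ indices are bad, except with probability $e^{-\Omega(n)}$. Fix such a colouring, and choose disjoint sets $U^-,U,U^+\subseteq[n]$ of size $k$ such that $U$ contains every bad index. An arc with at least one end outside $U$ survives exactly when it is open.

By Lemma~\ref{lem:hall} with $\beta=1/2$, there are perfect matchings of open arcs from $U^-$ to $U$ and from $U$ to $U^+$, except with probability $8ke^{-qk/4}$. They form $k$ disjoint directed paths $u^-\to u\to u^+$. Contract each path to a single vertex, which inherits the incoming arcs of $u^-$ and the outgoing arcs of $u^+$. The arcs of the contracted digraph correspond to distinct arcs with both ends outside $U$, and none of these has been examined. Its open arcs therefore form a copy of $D(n-2k,q)$, and any Hamilton cycle in this copy expands to a surviving Hamilton cycle on $[n]$. By Lemma~\ref{lem:hamilton}, the total failure probability is at most
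\[
e^{-\Omega(n)}+8ke^{-qk/4}+6ne^{-q(n-2k-1)/2}\le Cne^{-cpn}.\qedhere
\]
\end{proof}

\end{document}
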